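\documentclass[10pt,journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\RD}[3]{D_{#1}(#2\Vert #3)}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\reals}{\mathbb{R}}

\title{The Efron--Stein Inequality and The Sphere Packing Bound For Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the sphere packing bound with a polynomial prefactor
for possibly non-stationary memoryless channels with arbitrary alphabets and
multiple additive cost constraints. The Berry--Esseen theorem is replaced by the
Efron--Stein inequality, applied to a decoding region. The Augustin center is
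replaced by a product measure obtained from a separating hyperplane in finite
dimensions. The argument is self-contained and gives an explicit prefactor.
\end{abstract}

\section{Introduction}
Nakibo\u{g}lu \cite[Thm.~1]{N17} proved the sphere packing bound, with a prefactor
polynomial in the block length, for cost constrained codes on product channels.
His theorem allows non-stationary channels, arbitrary alphabets, and unbounded
costs. Its proof refines a method of Augustin \cite{A69,A78} and is worked out in
\cite{N19a,N19b,N20a}. We know of no other proof at this level of generality.
The present proof simplifies it in three ways:
\begin{itemize}
\item In \cite{N17}, a hypothesis testing bound is derived from moment estimates
for log-likelihood ratios and the Berry--Esseen theorem. We instead resample the
output one letter at a time and apply H\"older's inequality
(Lemma~\ref{lem:test}). No moment estimate or normal approximation is needed.
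\item In \cite{N17}, the Augustin center is shown to exist, to be continuous in
the order, and, by way of Lagrange multipliers, to be a product measure. We need
only a product measure that is within one nat of the capacity for the finitely
many codewords in use (Lemma~\ref{lem:center}).
\item In \cite{N17}, the centers are averaged over the order. This leads to an
averaged exponent, which must then be compared with the true one. We interpolate
between finitely many product measures and reach the true exponent directly
(Lemma~\ref{lem:spb}).
\end{itemize}

Several ideas are taken from earlier work. Testing a codeword against an auxiliary
output measure by means of tilting goes back to Shannon, Gallager, and Berlekamp
\cite{SGB67}. Moving the order and the output measure together, and selecting the
order by the intermediate value theorem, is Augustin's method as presented in
\cite{N17,N19a}. Mixing an order $1/2$ center into each letter is also taken from
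\cite{N17}. The resampling step is the Efron--Stein inequality \cite{ES81,S86} for
an indicator function. Isoperimetric arguments of a related kind underlie the
threshold theorems of \cite{M74,TZ00} and the blowing-up method \cite{AGK76}.
We are not aware of an earlier statement of Lemma~\ref{lem:test}.

For stationary channels with finite input sets, one can pass to a constant
composition subcode \cite{SGB67,H68}. Prefactors much sharper than ours are known
for constant composition codes and for certain symmetric and Gaussian channels
\cite{AW14,N20b}. Those results do not cover the channels considered here.

The model and the theorem are stated below. Section~\ref{sec:info} collects the
facts we need about the Augustin information, and Section~\ref{sec:cap} applies
them to cost constraints. Section~\ref{sec:spb} proves a non-asymptotic bound and
deduces the theorem from it.

\subsection{Model and Notation}
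A \emph{channel} $W$ assigns a probability measure $W(x)$ on a measurable output
space to each element $x$ of an input set. A \emph{prior} is a finitely supported
probability mass function on the input set. A \emph{cost function} $\rho$ maps the
input set to $\reals_{\geq0}^{\ell}$, and vectors are compared entrywise. Given
channels $W_t$ with cost functions $\rho_t$, the product channel and its cost
function are
\[
W_{[1,n]}(x)=\bigotimes\nolimits_{t=1}^nW_t(x_t),\qquad
\rho_{[1,n]}(x)=\sum\nolimits_{t=1}^n\rho_t(x_t).
\]

An $(M,L)$ \emph{code} on $W$, with $L\leq M$, consists of codewords
$x_1,\dots,x_M$ and a measurable decoder that assigns a list of $L$ messages to
each output. Let $\ev_m$ be the set of outputs whose list contains $m$. Then
\[
\sum\nolimits_{m}\mathbf{1}_{\ev_m}\leq L,\qquad
\Pe=\tfrac1M\sum\nolimits_{m}W(x_m)(\ev_m^c),
\]
where $\Pe$ is the average error probability. The code \emph{satisfies the cost
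constraint} $\varrho$ if $\rho(x_m)\leq\varrho$ for every $m$.

For probability measures $w$ and $q$, both dominated by $\nu$, put
\[
Z_\alpha(w,q)=\int\Big(\frac{dw}{d\nu}\Big)^{\alpha}
\Big(\frac{dq}{d\nu}\Big)^{1-\alpha}d\nu .
\]
For $\alpha\in(0,1)$, the R\'enyi divergence, the Augustin information, the cost
constrained Augustin capacity, and the sphere packing exponent are
\begin{align*}
\RD{\alpha}{w}{q}&=-\tfrac{1}{1-\alpha}\ln Z_\alpha(w,q),
&
I_\alpha(p;W)&=\inf_q\sum\nolimits_xp(x)\RD{\alpha}{W(x)}{q},
\\
C_{\alpha,W,\varrho}&=\sup_{p:\,\mathbf{E}_p[\rho]\leq\varrho}I_\alpha(p;W),
&
\Esp(R,W,\varrho)&=\sup_{\alpha\in(0,1)}\tfrac{1-\alpha}{\alpha}
\left(C_{\alpha,W,\varrho}-R\right).
\end{align*}
Here $p$ denotes a prior, and $q$ ranges over all probability measures on the
output space.

\subsection{Main Result}
\begin{assumption}\label{as}
The sequence $\{(W_t,\rho_t,\varrho_t)\}_{t\geq1}$ of channels, cost functions,
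and cost constraints admits constants $K>0$ and $n_0$ such that
\[
\max\nolimits_{t\leq n}C_{1/2,W_t,\varrho_n}\leq K\ln n\qquad\forall n\geq n_0.
\]
\end{assumption}

\begin{theorem}\label{thm}
Suppose that Assumption~\ref{as} holds, $0<\alpha_0<\alpha_1<1$, and
$\varepsilon>0$. Consider a sequence of $(M_n,L_n)$ codes on $W_{[1,n]}$ that
satisfy the cost constraints $\varrho_n$ and
\[
C_{\alpha_0,W_{[1,n]},\varrho_n}+\varepsilon\ln^2n
\leq\ln\tfrac{M_n}{L_n}\leq C_{\alpha_1,W_{[1,n]},\varrho_n}
\qquad\forall n\geq n_0.
\]
Then, with $\tau=(K+5)/\alpha_0$, there is an $n_1\geq n_0$ such that
\[
\Pe^{(n)}\geq n^{-\tau}
e^{-\Esp\left(\ln\frac{M_n}{L_n},W_{[1,n]},\varrho_n\right)}
\qquad\forall n\geq n_1.
\]
The conclusion also holds if $\varepsilon\ln^2n$ is replaced by
$\frac{K+5}{1-\alpha_0}\ln n$.
\end{theorem}

This is \cite[Thm.~1]{N17} with an explicit $\tau$ and a smaller margin in the
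rate. The hypothesis in \cite{N17} that $\varrho_n$ be an interior point of the
set of feasible constraints is not needed.

\begin{remark}
As printed, \cite[Thm.~1]{N17} also admits $\varepsilon=0$. This appears to be a
misprint, because the assertion is false in that case. Let each $W_t$ be the
noiseless binary channel, with $\rho_t=0$ and $\varrho_n=1$. Then
$I_\alpha(p;W_{[1,n]})$ is the entropy of $p$, so
$C_{\alpha,W_{[1,n]},\varrho_n}=n\ln2$ for all $\alpha$. Uncoded transmission,
with $M_n=2^n$ and $L_n=1$, meets every hypothesis of \cite{N17} for
$\varepsilon=0$. Yet $\Esp=0$ and $\Pe^{(n)}=0$.
\end{remark}

\section{The Augustin Information}\label{sec:info}
Each argument below involves finitely many inputs. We fix a reference probability
measure that dominates their output measures, and on a product space we take it
to be a product. We identify measures with their densities and omit the reference
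measure from integrals. The word \emph{density} always means probability density.

Let $w$ be a density, $q$ a positive density, and $\alpha\in(0,1]$. Then
$0<Z_\alpha(w,q)\leq1$ and $Z_1(w,q)=1$. The \emph{tilted density} is
\[
v=w^\alpha q^{1-\alpha}/Z_\alpha(w,q).
\]
If $w$ and $q$ are products, then $Z_\alpha(w,q)$ and $v$ factor accordingly.
We use five standard facts; see \cite{EH14} for background.
\begin{enumerate}[(a)]
\item\label{f:concave}
$\ln Z_\alpha(w,q)$ is concave in $q$, because $q\mapsto q^{1-\alpha}$ is concave.
Also, $q\geq cq'$ implies $Z_\alpha(w,q)\geq c^{1-\alpha}Z_\alpha(w,q')$.
\item\label{f:mono}
$\frac1\alpha\ln Z_\alpha(w,q)$ is nondecreasing in $\alpha$, because it is the
logarithm of the power mean of order $\alpha$ of $w/q$ under $q$.
\item\label{f:half}
$Z_\alpha(w,q)\geq e^{-\RD{1/2}{w}{q}}$. For $\alpha<1$ this follows from the
Cauchy--Schwarz inequality $Z_{1/2}^2\leq Z_\alpha Z_{1-\alpha}\leq Z_\alpha$.
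\item\label{f:holder}
For $\alpha<1$ and any event $\ev$, H\"older's inequality gives
$Z_\alpha(w,q)\,v(\ev)\leq w(\ev)^\alpha q(\ev)^{1-\alpha}$.
\item\label{f:pos}
The infimum defining $I_\alpha(p;W)$ can be restricted to positive densities.
Indeed, only the absolutely continuous part $g$ of a measure $q$ contributes to
$Z_\alpha(W(x),q)$. Replacing $q$ by the density $(1-\delta)g+c$, with
$c\geq\delta>0$ chosen to normalize it, raises each divergence by at most
$-\ln(1-\delta)$.
\end{enumerate}

The next inequality is one half of the additivity in \cite[Lem.~1(c)]{N17}.
It can be proved without the Augustin mean.

\begin{lemma}\label{lem:add}
For any $\alpha\in(0,1)$ and priors $p_t$ for the channels $W_t$,
\[
I_\alpha(p_1\otimes\dots\otimes p_n;W_{[1,n]})
\geq\sum\nolimits_{t=1}^nI_\alpha(p_t;W_t).
\]
\end{lemma}
\begin{proof}
By induction it suffices to treat $n=2$. Write a positive density $q$ as
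$q(y_1,y_2)=q_1(y_1)q(y_2|y_1)$. For $a$ in the support of $p_1$, let $v_a$ be
the tilted density of $W_1(a)$ and $q_1$, and define the density
$\bar q_a(y_2)=\mathbf{E}_{v_a}[q(y_2|Y_1)]$. For $b$ in the support of $p_2$,
Fubini's theorem and Jensen's inequality give
\begin{align*}
Z_\alpha(W_1(a)\otimes W_2(b),q)
&=Z_\alpha(W_1(a),q_1)\int W_2(b)^\alpha\,
\mathbf{E}_{v_a}\!\left[q(\cdot|Y_1)^{1-\alpha}\right]\\
&\leq Z_\alpha(W_1(a),q_1)\,Z_\alpha(W_2(b),\bar q_a).
\end{align*}
Hence
\[
\RD{\alpha}{W_1(a)\otimes W_2(b)}{q}
\geq\RD{\alpha}{W_1(a)}{q_1}+\RD{\alpha}{W_2(b)}{\bar q_a}.
\]
Since $\bar q_a$ does not depend on $b$, the $p_2$-average of the last term is at
least $I_\alpha(p_2;W_2)$. Now average over $a$ and use (\ref{f:pos}).
\end{proof}

\section{The Cost Constrained Augustin Capacity}\label{sec:cap}
From now on, fix $n$ and a constraint $\varrho$ that is met by some input of
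$W_{[1,n]}$. Write
\[
C_\alpha=C_{\alpha,W_{[1,n]},\varrho},\qquad
\gamma=\max\nolimits_{t\leq n}C_{1/2,W_t,\varrho},
\]
and assume that $\gamma<\infty$.

\begin{lemma}\label{lem:finite}
$C_\alpha\leq\frac{n\gamma}{1-\alpha}$ for all $\alpha\in(0,1)$.
\end{lemma}
\begin{proof}
Let $p$ be a prior with $\mathbf{E}_p[\rho_{[1,n]}]\leq\varrho$. Costs are
nonnegative, so its marginals satisfy $\mathbf{E}_{p_t}[\rho_t]\leq\varrho$.
For any positive densities $q_1,\dots,q_n$, taking $q=\prod_tq_t$ and using
(\ref{f:half}) gives
\[
(1-\alpha)I_\alpha(p;W_{[1,n]})
\leq\sum\nolimits_t\sum\nolimits_xp_t(x)\RD{1/2}{W_t(x)}{q_t}.
\]
By (\ref{f:pos}), the infimum of the right side is
$\sum_tI_{1/2}(p_t;W_t)\leq n\gamma$.
\end{proof}

Given codewords $x_m=(x_{m,1},\dots,x_{m,n})$, write $w_{m,t}=W_t(x_{m,t})$ and
$w_m=\prod_tw_{m,t}$. As the reference measure for letter $t$ we take
$\frac1M\sum_mW_t(x_{m,t})$. The following weak form of the minimax theorems in
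\cite{A78,N17} is all that we need in place of the Augustin center.

\begin{lemma}\label{lem:center}
If $x_1,\dots,x_M$ satisfy the cost constraint $\varrho$, then for each
$\alpha\in(0,1)$ there is a positive product density $q=\prod_tq_t$ such that
\[
\RD{\alpha}{w_m}{q}\leq C_\alpha+1\qquad\forall m.
\]
\end{lemma}
\begin{proof}
Let $\mathcal{K}$ be the set of $\xi\in\reals^M$ for which there are positive
densities $q_1,\dots,q_n$ with
\[
\xi_m\geq\sum\nolimits_t\RD{\alpha}{w_{m,t}}{q_t}\qquad\forall m.
\]
This set is nonempty, and it is convex by (\ref{f:concave}). Suppose that the
vector with all entries equal to $C_\alpha+1$ is not in $\mathcal{K}$. By the
separating hyperplane theorem, there is a nonzero $\pi\in\reals^M$ with
$\sum_m\pi_m\xi_m\geq(C_\alpha+1)\sum_m\pi_m$ for all $\xi\in\mathcal{K}$.
Increasing an entry of $\xi$ keeps it in $\mathcal{K}$, so $\pi\geq0$. We can
therefore normalize $\pi$ to be a probability vector.

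Let $p_t$ be the law of $x_{m,t}$ when $m$ is drawn from $\pi$. Taking the
infimum over $\mathcal{K}$ and using (\ref{f:pos}), we get
$\sum_tI_\alpha(p_t;W_t)\geq C_\alpha+1$. On the other hand, the expected cost of
$p_1\otimes\dots\otimes p_n$ is $\sum_m\pi_m\rho_{[1,n]}(x_m)\leq\varrho$. Thus
Lemma~\ref{lem:add} gives
\begin{equation}\label{eq:sum}
\sum\nolimits_tI_\alpha(p_t;W_t)\leq C_\alpha.
\end{equation}
As $C_\alpha$ is finite, this is a contradiction.
\end{proof}

\section{Sphere Packing Bounds}\label{sec:spb}
The following lemma shows that if an event has probability $1/2$ under the tilted
density, then the two errors of the corresponding test cannot both be small.

\begin{lemma}\label{lem:test}
Let $w=\prod_{t=1}^nw_t$ be a product density, $q=\prod_{t=1}^nq_t$ a positive
product density, and $\alpha\in(0,1)$. Put $z_t=Z_\alpha(w_t,q_t)$ and
$Z=Z_\alpha(w,q)$, and let $v=\prod_tv_t$ be the tilted density. Then for every
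event $\ev$,
\[
v(\ev)\,v(\ev^c)\leq\frac{w(\ev^c)^\alpha\,q(\ev)^{1-\alpha}}{Z}
\sum_{t=1}^n\frac1{z_t}.
\]
\end{lemma}
\begin{proof}
Let $Y$ and $Y'$ be independent with density $v$, and put
$Y^{(t)}=(Y'_1,\dots,Y'_t,Y_{t+1},\dots,Y_n)$. If $Y^{(0)}=Y$ is in $\ev$ and
$Y^{(n)}=Y'$ is not, then some step leaves $\ev$. Hence
\[
v(\ev)\,v(\ev^c)\leq\sum\nolimits_tJ_t,\qquad
J_t=\mathbf{P}\big[Y^{(t-1)}\in\ev,\ Y^{(t)}\notin\ev\big].
\]
Fix $t$. Let $u$ denote the $n-1$ coordinates shared by $Y^{(t-1)}$ and $Y^{(t)}$,
and let $\ev_u$ be the section of $\ev$ at $u$. The subscript $-t$ will indicate
that the factor $t$ is omitted from a product. By (\ref{f:holder}),
\[
v_t(\ev_u^c)\leq w_t(\ev_u^c)^\alpha/z_t,\qquad
v_t(\ev_u)\leq q_t(\ev_u)^{1-\alpha}/z_t.
\]
Since $v_{-t}=(z_t/Z)\,w_{-t}^\alpha q_{-t}^{1-\alpha}$, it follows that
\begin{align*}
J_t=\int v_{-t}(u)\,v_t(\ev_u^c)\,v_t(\ev_u)
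&\leq\frac1{z_tZ}\int\big[w_{-t}(u)\,w_t(\ev_u^c)\big]^\alpha
\big[q_{-t}(u)\,q_t(\ev_u)\big]^{1-\alpha}\\
&\leq\frac{w(\ev^c)^\alpha\,q(\ev)^{1-\alpha}}{z_tZ}.
\end{align*}
The last step is H\"older's inequality in $u$, followed by Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:spb}
Consider an $(M,L)$ code on $W_{[1,n]}$ that satisfies the cost constraint
$\varrho$. For $\alpha_0\in(0,1)$, put
\[
R=\ln\tfrac ML,\qquad N=\left\lceil\tfrac{R+2}{\alpha_0}\right\rceil,\qquad
\Delta=8e^{\gamma+3}(n+1)^3N.
\]
If $R\geq C_{\alpha_0}+\frac{\ln\Delta}{1-\alpha_0}$, then
\[
\Pe\geq\Delta^{-1/\alpha_0}e^{-\Esp(R,W_{[1,n]},\varrho)}.
\]
\end{lemma}
\begin{proof}
Write $E=\Esp(R,W_{[1,n]},\varrho)$. Letting $\alpha\to1$ in its definition shows
that $E\geq0$. We may therefore assume that $E<\infty$ and $\Pe<1/4$, since the
claim is trivial otherwise.

\emph{Step 1: A path of output densities.}
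Costs are nonnegative, so $\rho_t(x_{m,t})\leq\varrho$ for all $m$ and $t$.
Lemma~\ref{lem:center}, applied to the single channel $W_t$, gives a positive
density $r_t$ with $\RD{1/2}{w_{m,t}}{r_t}\leq\gamma+1$ for all $m$.

Choose orders $\alpha_0=\phi_0<\phi_1<\dots<\phi_N=1$ whose reciprocals are
equally spaced. The spacing is at most $1/(R+2)$. For each $j<N$, take the density
$q$ of Lemma~\ref{lem:center} for the order $\phi_j$, and put
\[
s_{j,t}=\frac{nq_t+r_t}{n+1},\qquad s_j=\prod\nolimits_ts_{j,t}.
\]
Then $s_j\geq(\frac n{n+1})^nq\geq q/e$, so by (\ref{f:concave}),
\begin{equation}\label{eq:grid}
\RD{\phi_j}{w_m}{s_j}\leq C_{\phi_j}+2\qquad\forall m.
\end{equation}
Set $s_{-1}=s_0$ and $\phi_{-1}=\phi_0$. For $0\leq j<N$ and
$\alpha\in[\phi_j,\phi_{j+1}]$, define
\[
q_\alpha=\prod\nolimits_tq_{\alpha,t},\qquad
q_{\alpha,t}=(1-\theta)s_{j-1,t}+\theta s_{j,t},\qquad
\theta=\frac{\alpha-\phi_j}{\phi_{j+1}-\phi_j}.
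\]
The definitions agree at common endpoints. Thus $q_\alpha$ is pointwise
continuous in $\alpha\in[\alpha_0,1]$, and $q_{\alpha_0}=s_0$.

\emph{Step 2: Three bounds along the path.}
We claim that there is a function $Q$ with $\int Q=(n+1)N$ such that, for all
$\alpha\in[\alpha_0,1]$ and all $m$ and $t$,
\begin{align}
Z_\alpha(w_{m,t},q_{\alpha,t})&\geq e^{-\gamma-1}/(n+1),\label{eq:letter}\\
Z_\alpha(w_m,q_\alpha)&\geq e^{-\alpha E-(1-\alpha)R-2},\label{eq:block}\\
q_\alpha&\leq Q.\label{eq:dom}
\end{align}
Since $q_{\alpha,t}\geq r_t/(n+1)$, the bound \eqref{eq:letter} follows from
(\ref{f:concave}) and (\ref{f:half}).

For \eqref{eq:block}, let $\alpha\in[\phi_j,\phi_{j+1}]$ and $i\in\{j-1,j\}$, so
that $0\leq\frac1{\phi_i}-\frac1\alpha\leq\frac2{R+2}$. By (\ref{f:mono}),
\eqref{eq:grid}, and the definition of $E$,
\[
-\tfrac1\alpha\ln Z_\alpha(w_m,s_i)
\leq\tfrac{1-\phi_i}{\phi_i}(C_{\phi_i}+2)
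\leq E+\tfrac{1-\phi_i}{\phi_i}(R+2)
\leq E+\tfrac{1-\alpha}{\alpha}(R+2)+2.
\]
Multiplying by $\alpha$ gives \eqref{eq:block} with $s_i$ in place of $q_\alpha$.
Applying the concavity in (\ref{f:concave}) to each letter then gives
\eqref{eq:block} itself.

For \eqref{eq:dom}, expand the product that defines $q_\alpha$:
\[
q_\alpha=\sum\nolimits_{k=0}^n\tbinom nk\theta^k(1-\theta)^{n-k}\mu_{j,k}.
\]
Here $\mu_{j,k}$ is the average of the densities
$\prod_{t\in S}s_{j,t}\prod_{t\notin S}s_{j-1,t}$ over all
$S\subset\{1,\dots,n\}$ of size $k$, and it does not depend on $\theta$. The
binomial weights are at most one, so we can take
$Q=\sum_{j=0}^{N-1}\sum_{k=0}^n\mu_{j,k}$.

\emph{Step 3: Choice of the message.}
The average of $w_m(\ev_m^c)$ over $m$ is $\Pe$. The average of $Q(\ev_m)$ is at
most $(n+1)Ne^{-R}$, because $\sum_m\mathbf{1}_{\ev_m}\leq L$. Each of these two
quantities exceeds twice its average for fewer than half of the messages. Hence
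there is an $m$ for which $w=w_m$ and $\ev=\ev_m$ satisfy
\begin{equation}\label{eq:message}
w(\ev^c)\leq2\Pe,\qquad
q_\alpha(\ev)\leq Q(\ev)\leq2(n+1)Ne^{-R}\quad\forall\alpha\in[\alpha_0,1].
\end{equation}

\emph{Step 4: Choice of the order.}
Let
\[
f(\alpha)=\frac{\int_\ev w^\alpha q_\alpha^{1-\alpha}}
{\int w^\alpha q_\alpha^{1-\alpha}}
\]
be the probability of $\ev$ under the tilted density of $w$ and $q_\alpha$.
The integrand is continuous in $\alpha$ and bounded by $w+Q$, so $f$ is continuous
on $[\alpha_0,1]$ by dominated convergence. At one end,
$f(1)=w(\ev)\geq1-2\Pe>1/2$. At the other, (\ref{f:holder}), \eqref{eq:grid},
\eqref{eq:message}, and the hypothesis on $R$ give
\[
f(\alpha_0)\leq\left(2(n+1)Ne^{C_{\alpha_0}+2-R}\right)^{1-\alpha_0}
\leq\frac{2e^2(n+1)N}{\Delta}\leq\frac12.
\]
Thus $f(\alpha)=1/2$ for some $\alpha\in[\alpha_0,1)$. Apply
Lemma~\ref{lem:test} to $w$, $q_\alpha$, and $\ev$ at this order. By
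\eqref{eq:letter}, \eqref{eq:block}, and \eqref{eq:message},
\[
\frac14\leq n(n+1)e^{\gamma+1}\,e^{\alpha E+(1-\alpha)R+2}\,
(2\Pe)^\alpha\left(2(n+1)Ne^{-R}\right)^{1-\alpha}
\leq\frac\Delta4\left(e^E\Pe\right)^\alpha.
\]
Therefore $e^E\Pe\geq\Delta^{-1/\alpha}\geq\Delta^{-1/\alpha_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $\varrho=\varrho_n$ with $n\geq n_0$. Assumption~\ref{as} gives
$\gamma\leq K\ln n$, and Lemma~\ref{lem:finite} gives
$R\leq C_{\alpha_1}\leq\frac{Kn\ln n}{1-\alpha_1}$. Hence $N=O(n\ln n)$ and
$\Delta=O(n^{K+4}\ln n)$. For all large $n$ we then have $\Delta\leq n^{K+5}$ and
\[
\frac{\ln\Delta}{1-\alpha_0}\leq\frac{K+5}{1-\alpha_0}\ln n\leq\varepsilon\ln^2n.
\]
Lemma~\ref{lem:spb} thus applies under either form of the rate hypothesis, and
$\Delta^{-1/\alpha_0}\geq n^{-\tau}$.
\end{proof}

The argument also covers the second family of codes considered in \cite{N17}.
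Suppose that $W_t=W_1$ for all $t$ and that the empirical distribution of every
codeword lies in a convex set $\mathcal{A}$ of priors. Redefine $C_\alpha$ as
$n\sup_{p\in\mathcal{A}}I_\alpha(p;W_1)$, and define the exponent from this
$C_\alpha$. In the proof of Lemma~\ref{lem:center}, the prior $\frac1n\sum_tp_t$
is a mixture of empirical distributions of codewords, so it lies in
$\mathcal{A}$. Moreover, $I_\alpha(\cdot\,;W_1)$ is concave, being an infimum of
linear functions. Hence \eqref{eq:sum} still holds. Lemma~\ref{lem:spb} then
follows as before, with $\gamma$ the order $1/2$ capacity of $W_1$ restricted to
the letters that have positive probability under some member of $\mathcal{A}$.

\end{document}
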